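\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.3cm,bottom=2cm,right=2cm,left=2cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\cc}{\mathcal{C}}
\newcommand*{\mm}{\mathcal{M}}
\newcommand*{\nn}{\mathcal{N}}
\newcommand*{\vv}{\mathcal{V}}
\newcommand*{\os}{\mathcal{O}_S}
\newcommand*{\End}{\mathcal{E}\mathit{nd}}
\newcommand*{\gltw}{\mathrm{GL}_2^{tw}}
\newcommand*{\iso}{\overset{\sim}{\longrightarrow}}

\DeclareMathOperator{\spec}{Spec}
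\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\title{Recovering the Picard group of a quadratic algebra from the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{sloppypar}

\begin{small}\textit{Keywords:} Picard group, quadratic algebra, binary quadratic form, Gauss composition\end{small}

\begin{small}\textit{MSC classes:} 11E16, 11R29, 14C22\end{small}

\paragraph{Abstract} Over a scheme on which $2$ is not a zero divisor, Dallaporta proved that the classes of primitive twisted binary quadratic forms of given discriminant and parity parametrize the Picard group of the unique oriented quadratic algebra with these invariants. His proof combines Wood's bijection with a classification of quadratic algebras. We give a short proof which depends on neither, and which uses no Clifford algebras. Locally, a twisted form is a $2\times 2$ matrix modulo scalars. The parity singles out the representative with the right trace, the discriminant forces it to have the right determinant, and the Cayley--Hamilton theorem turns it into a module structure. The classification of quadratic algebras follows by applying this to the principal form.

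\section{Introduction}

\subsection{Background and motivations}

Gauss composition relates binary quadratic forms over $\Z$ to ideal classes of quadratic orders. Over other rings, the discriminant no longer tells which forms can be composed. Towber \cite{Towber} found the missing invariant when $2$ is not a zero divisor: it is the \textit{parity}, the middle coefficient modulo $2$. Kneser \cite{Kneser} treated arbitrary rings by fixing the even Clifford algebra instead.

Over an arbitrary scheme $S$, Wood \cite{Wood} matched the classes of primitive forms with the classes of pairs $(\cc,\mm)$, where $\cc$ is a quadratic algebra and $\mm$ an invertible $\cc$-module. Dallaporta \cite{Dallaporta} extracted from this a parametrization of a single Picard group, assuming that $2$ is not a zero divisor. Starting from an oriented version of Wood's theorem, he checks that it preserves discriminant and parity, classifies oriented quadratic algebras by these invariants through explicit glueing computations, and shows that they have no non-trivial automorphisms. As he notes, a special case of the classification is implicit in Voight's work \cite[Theorem~4.3]{Voight}.

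Two recent papers reach the Picard group through Clifford algebras. Voight and Wu \cite{VoightWu} prove that the Clifford and norm functors give an equivalence of stacks. They deduce, over any base, a parametrization of $\pic(\cc)$ by primitive forms equipped with an isomorphism from their even Clifford algebra to $\cc$. Mondal and Venkata Balaji \cite[Theorems~3.1 and~5.17]{MVB} classify forms by their Clifford invariants and deduce an analogue of Dallaporta's theorem. Both parametrizations select the forms by their even Clifford algebra, so that the classification of algebras is still needed to restate them in terms of discriminant and parity.

Our method is closer to the correspondence of Latimer and MacDuffee \cite{LM} between ideal classes and conjugacy classes of matrices with given characteristic polynomial. It is also close to the note of Ferrand \cite{Ferrand}, who converts forms into module structures over schemes on which $2$ is invertible, by letting the trace-zero part of the algebra act.

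\subsection{Main ideas and results}

We prove the following statement, which gathers Theorems~1.3, 3.23 and~3.24 of \cite{Dallaporta}. The terms are defined in Subsection~\ref{secdefi}.

\begin{theo}[Dallaporta] \label{goal}
Assume that $2$ is not a zero divisor on the scheme $S$. Let $\nn$ be an invertible $\os$-module and let $(\delta,\pi,\nn)$ be a valid triple. Up to a unique isomorphism, there is exactly one $\nn$-oriented quadratic algebra $(\cc_0,\theta)$ of oriented type $(\delta,\pi,\nn)$, and Wood's construction gives a bijection
$$\left\{
\begin{array}{c}
\gltw\textit{-classes of primitive }\nn\textit{-twisted binary} \\
\textit{quadratic forms of natural type }(\delta,\pi,\nn)
\end{array}
\right\} \overset{1:1}{\longleftrightarrow} \pic(\cc_0).$$
\end{theo}

The idea is to keep the algebra $\cc_0$ fixed throughout. On a vector bundle $\vv$ of rank $2$, a $\cc_0$-module structure and an $\nn$-twisted form are respectively
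$$\text{an algebra map } \cc_0 \longrightarrow \End(\vv) \qquad\text{and}\qquad \text{a linear map } \cc_0/\os \longrightarrow \End(\vv)/\os.$$
One passes from the first to the second by reducing modulo scalars. We show that a primitive form of the right type lifts in exactly one way (Proposition~\ref{lift}); locally, this amounts to solving the equation $2\lambda = b-r$. Existence of the lift gives surjectivity, and uniqueness gives both the glueing and injectivity.

Since we never build an algebra out of a form, there is no algebra to be identified with $\cc_0$, and no automorphism group to control. The bijection is thus independent of the classification of quadratic algebras, which becomes a second consequence of Proposition~\ref{lift}. This use of the lifting property is our contribution. The linear algebra of Section~\ref{secforms} is essentially known; we prove all of it, so that no result of the papers cited above is assumed.

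Section~\ref{secforms} sets up the dictionary between forms and endomorphisms over any scheme. The lifting property is proved in Subsection~\ref{seclift}. The two halves of Theorem~\ref{goal} are deduced from it in Subsections~\ref{secuni} and~\ref{secpic}.

\paragraph{Notations} We fix a scheme $S$ and an invertible $\os$-module $\nn$. The word ``locally'' refers to the Zariski topology of $S$. We say that $2$ is not a zero divisor if multiplication by $2$ is injective on $\os$. For an $\os$-module $\vv$, we write $\vv^{\vee}$ for its dual and $\End(\vv)$ for its sheaf of $\os$-linear endomorphisms. A generator $\nu$ of $\nn$ has dual generator $\nu^{\vee}$. Sections of $\Lambda^2\vv^{\vee}$ are viewed as alternating forms on $\vv$; for a basis $(x,y)$, the form $\det_{(x,y)}$ is the one taking the value $1$ at $(x,y)$. Matrices act on columns, and scalars are identified with scalar matrices.

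\section{Twisted quadratic forms as endomorphisms modulo scalars} \label{secforms}

In this Section, the scheme $S$ is arbitrary.

\subsection{Definitions} \label{secdefi}

We work with the objects of \cite{Wood} and \cite{Dallaporta}.

\begin{defi} \label{defalg}
An \textit{$\nn$-oriented quadratic algebra} $(\cc,\theta)$ consists of an $\os$-algebra $\cc$, locally free of rank $2$, and an isomorphism of modules $\theta \colon \cc/\os \iso \nn^{\vee}$. Isomorphisms are the algebra isomorphisms compatible with the maps $\theta$.

Locally, choose a generator $\nu$ of $\nn$ and a section $\tau$ of $\cc$ whose class is sent to $\nu^{\vee}$ by $\theta$. Then $(1,\tau)$ generates the module $\cc$, hence is a basis, and $\cc = \os[\tau]/\langle \tau^2+r\tau+s\rangle$ for some $r,s$. The \textit{oriented type} of $(\cc,\theta)$ is the triple $(\delta,\pi,\nn)$, where the discriminant $\delta \in \Gamma(S,\nn^{\otimes 2})$ and the parity $\pi \in \Gamma(S,\nn/2\nn)$ are locally given by
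\begin{equation} \label{typealg}
\delta = (r^2-4s)\,\nu\otimes\nu, \qquad \pi = r\nu \bmod 2.
\end{equation}

We call an arbitrary triple $(\delta,\pi,\nn)$ \textit{valid} if it can locally be written as in \eqref{typealg} for some $r,s$, that is, if $\delta$ is locally congruent modulo $4$ to the square of a lift of $\pi$.
\end{defi}

Every oriented type is valid. In \cite{Dallaporta}, validity means being the type of some algebra; Theorem~\ref{uniqueness} shows that the two notions agree when $2$ is not a zero divisor.

\begin{defi} \label{defform}
An \textit{$\nn$-twisted binary quadratic form}, or \textit{form} for short, is a pair $(\vv,q)$ with $\vv$ locally free of rank $2$ and $q \in \Gamma(S,\sym^2\vv \otimes \Lambda^2\vv^{\vee} \otimes \nn)$. An \textit{equivalence} from $(\vv,q)$ to $(\vv',q')$ is an isomorphism $\vv \iso \vv'$ which, together with the identity of $\nn$, carries $q$ to $q'$. The equivalence classes are called \textit{$\gltw$-classes}.

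In local bases $(x,y)$ of $\vv$ and $\nu$ of $\nn$, we have $q = (ax^2+bxy+cy^2)\otimes\det_{(x,y)}\otimes\,\nu$, abbreviated to $q=[a,b,c]$. The form is \textit{primitive} if $a,b,c$ locally generate the unit ideal. Its \textit{natural type} $(\delta,\pi,\nn)$ is locally given by
\begin{equation} \label{typeform}
\delta = (b^2-4ac)\,\nu\otimes\nu, \qquad \pi = b\nu \bmod 2.
\end{equation}
\end{defi}

We simply say \textit{type} in both cases. That types do not depend on the local choices is checked in Remark~\ref{types}.

\begin{defi}
A $\cc$-module is \textit{invertible} if it is locally isomorphic to $\cc$. The isomorphism classes of such modules form the group $\pic(\cc)$ under $\otimes_{\cc}$.
\end{defi}

This is also the Picard group of the finite $S$-scheme $\spec(\cc)$. Indeed, for $p \in S$ the stalk $\cc_p$ is a semilocal ring, so a line bundle on $\spec(\cc)$ is trivial over $\cc_p$, hence over a neighbourhood of $p$ by finite presentation.

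\subsection{The matrix of a form}

The next Lemma is the standard description of the adjoint representation of $\mathrm{PGL}_2$. Using endomorphisms modulo scalars, rather than traceless ones, avoids any division by $2$.

\begin{lem} \label{dict}
For $\vv$ locally free of rank $2$, there is an isomorphism $\sym^2\vv \otimes \Lambda^2\vv^{\vee} \iso \End(\vv)/\os$, compatible with isomorphisms $\vv \iso \vv'$. In any local basis $(x,y)$, it sends $(ax^2+bxy+cy^2)\otimes\det_{(x,y)}$ to the class of
\begin{equation} \label{matA}
A = \begin{pmatrix} -b & a \\ -c & 0 \end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Consider the map $\vv\otimes\vv\otimes\Lambda^2\vv^{\vee} \to \End(\vv)$ sending $v\otimes w\otimes D$ to $m \mapsto D(v,m)\,w$. With $D = \det_{(x,y)}$, the tensors $x\otimes x$, $x\otimes y$, $y\otimes x$, $y\otimes y$ go to
$$\begin{pmatrix} 0&1\\0&0 \end{pmatrix},\quad \begin{pmatrix} 0&0\\0&1 \end{pmatrix},\quad \begin{pmatrix} -1&0\\0&0 \end{pmatrix},\quad \begin{pmatrix} 0&0\\-1&0 \end{pmatrix}.$$
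So the map is an isomorphism. The tensor $x\otimes y-y\otimes x$, which generates the kernel of $\vv\otimes\vv \to \sym^2\vv$, goes to the identity. It remains to pass to the quotients.
\end{proof}

From now on, we view a form as a linear map $q \colon \nn^{\vee} \to \End(\vv)/\os$, with $q(\nu^{\vee})$ the class of $A$. Equivalences act on such maps by conjugation.

\begin{rem} \label{types}
For a $2\times 2$ matrix $T=(t_{ij})$, set
$$\disc(T) := \tr(T)^2-4\det(T) = (t_{11}-t_{22})^2+4t_{12}t_{21}.$$
The pair $\bigl(\disc(T)\,\nu\otimes\nu,\ -\tr(T)\,\nu \bmod 2\bigr)$ does not change if we conjugate $T$, add a scalar to $T$, or replace $(T,\nu)$ by $(\varepsilon^{-1}T,\varepsilon\nu)$ for a unit $\varepsilon$. It equals \eqref{typealg} when $T$ is multiplication by $\tau$ on $\cc$, and \eqref{typeform} when $T$ represents $q(\nu^{\vee})$. Hence both types are well-defined, and invariant under isomorphism and equivalence respectively.
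\end{rem}

\subsection{The form of a module}

\begin{defi}
Let $(\cc,\theta)$ be an $\nn$-oriented quadratic algebra, and let $\mm$ be a $\cc$-module which is locally free of rank $2$ over $\os$. The \textit{form of $\mm$} is obtained by reducing the action of $\cc$ modulo scalars:
$$q_{\mm} \colon \nn^{\vee} \xrightarrow{\ \theta^{-1}\ } \cc/\os \longrightarrow \End(\mm)/\os.$$
\end{defi}

\begin{rem} \label{wood}
This is Wood's construction. Locally, $q_{\mm}=[a,b,c]$ means that $\tau$ acts by the matrix \eqref{matA} after being shifted by a scalar, in other words that
$$\tau x = -bx-cy, \qquad \tau y = ax.$$
These are the formulas which define the correspondence in \cite[Section~2]{Wood} and in \cite{Dallaporta}.
\end{rem}

The following criterion is due to Wood \cite[Theorem~1.5]{Wood}, as is the use of the three values $a$, $c$, $a+b+c$. The expression $\tau v\wedge v$ also appears in \cite[Section~3]{Wood}, and underlies the norm forms of \cite{Ferrand} and \cite{VoightWu}.

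\begin{prop} \label{prim}
The $\cc$-module $\mm$ is invertible if and only if $q_{\mm}$ is primitive. In that case, $\tau$ has trace $-r$ on $\mm$, and $q_{\mm}$ has the same type as $(\cc,\theta)$.
\end{prop}

\begin{proof}
We work locally, with $q_{\mm}=[a,b,c]$. The module $\mm$ is invertible if and only if, near every point, it has a section $v$ such that $(v,\tau v)$ is an $\os$-basis. For $v = \xi y-\eta x$, we have
$$\tau v\wedge v = Av \wedge v = (a\xi^2+b\xi\eta+c\eta^2)\; x\wedge y.$$
If this coefficient is a unit, then $a,b,c$ generate the unit ideal. Conversely, if they do, then near every point one of $a$, $c$, $a+b+c$ is a unit, and we take $(\xi,\eta)=(1,0)$, $(0,1)$ or $(1,1)$ accordingly.

In the basis $(v,\tau v)$, the matrix of $\tau$ is $\left(\begin{smallmatrix} 0&-s\\1&-r \end{smallmatrix}\right)$. This gives the trace, and the type by Remark~\ref{types}.
\end{proof}

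\section{The Picard group when $2$ is not a zero divisor}

\subsection{Lifting a form to a module structure} \label{seclift}

By a $\cc$-module structure on an $\os$-module $\vv$, we mean a homomorphism of $\os$-algebras $\cc \to \End(\vv)$.

\begin{prop} \label{lift}
Assume that $2$ is not a zero divisor on $S$. Let $(\cc,\theta)$ be an $\nn$-oriented quadratic algebra, and let $(\vv,q)$ be a primitive form of the same type. Then $\vv$ has exactly one $\cc$-module structure whose form is $q$.
\end{prop}

\begin{proof}
It suffices to prove this over all sufficiently small affine open subsets, since the local structures then agree on overlaps by uniqueness. So let $S=\spec(R)$, let $\cc = \os[\tau]/\langle\tau^2+r\tau+s\rangle$, and let $q=[a,b,c]$, both written with the same generator $\nu$. The equality of types reads
$$b\equiv r \pmod{2R}, \qquad b^2-4ac=r^2-4s.$$
With $A$ as in \eqref{matA}, a module structure whose form is $q$ is the same as a matrix $T=A+\lambda$, with $\lambda\in R$, such that $T^2+rT+s=0$.

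By Proposition~\ref{prim}, such a $T$ must have trace $-r$, which means that
$$2\lambda=b-r.$$
This equation has a solution because the parities agree, and only one because $2$ is not a zero divisor. For this $\lambda$, the equality of discriminants gives
$$r^2-4\det(T)=\disc(T)=\disc(A)=b^2-4ac=r^2-4s.$$
As $4$ is not a zero divisor, $\det(T)=s$. Hence $T^2+rT+s=0$ by the Cayley--Hamilton theorem.
\end{proof}

\begin{ex}
Take the algebra $\Z[\tau]/\langle\tau^2+11\rangle$ and the form $[3,2,4]$, both of discriminant $-44$. Here $\lambda=1$, so $\tau$ acts on $\Z^2$ by $T=\left(\begin{smallmatrix} -1&3\\-4&1 \end{smallmatrix}\right)$, whose square is indeed $-11$.
\end{ex}

\begin{ex}
The hypothesis on $2$ cannot be dropped. Over $\F_2$, the primitive form $[1,1,1]$ has the same type as $\F_2[\tau]/\langle\tau^2+\tau\rangle$, but both matrices $T=A+\lambda$ satisfy $T^2+T=1$.
\end{ex}

\subsection{The quadratic algebra of a given type} \label{secuni}

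We first apply Proposition~\ref{lift} to a principal form, that is, to the form of an algebra viewed as a module over itself.

\begin{theo} \label{uniqueness}
Assume that $2$ is not a zero divisor on $S$.
\begin{enumerate}
\item Between two $\nn$-oriented quadratic algebras of the same type, there is exactly one isomorphism.
\item Every valid triple $(\delta,\pi,\nn)$ is the type of an $\nn$-oriented quadratic algebra.
\end{enumerate}
\end{theo}

\begin{proof}
Let $(\cc,\theta)$ and $(\cc',\theta')$ have the same type, and embed $\cc'$ in $\End(\cc')$ by multiplication. The form of the $\cc'$-module $\cc'$ is
$$\theta'^{-1} \colon \nn^{\vee} \longrightarrow \cc'/\os \subset \End(\cc')/\os.$$
By Proposition~\ref{prim}, it is primitive and has the type of $(\cc,\theta)$. By Proposition~\ref{lift}, exactly one algebra map $\psi \colon \cc \to \End(\cc')$ induces $\theta'^{-1}\circ\theta$ modulo scalars. Its image lies in $\cc'$, because this holds modulo scalars and $\cc'$ contains the scalars. Being the identity on $\os$ and inducing an isomorphism $\cc/\os \to \cc'/\os$, the map $\psi$ is an isomorphism onto $\cc'$. Any isomorphism of oriented algebras induces $\theta'^{-1}\circ\theta$, hence equals $\psi$.

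A valid triple is locally the type of an algebra $\os[\tau]/\langle\tau^2+r\tau+s\rangle$, oriented by $\tau\mapsto\nu^{\vee}$. On overlaps, the first assertion provides unique isomorphisms between these oriented algebras. They satisfy the cocycle condition by uniqueness, so the oriented algebras glue.
\end{proof}

\begin{rem}
The classification without orientations \cite[Theorem~1.1]{Dallaporta} follows as well. If an isomorphism $f \colon (\cc/\os)^{\vee} \iso (\cc'/\os)^{\vee}$ preserves discriminant and parity, take $\nn=(\cc/\os)^{\vee}$. Then $(\cc,\mathrm{id})$ and $(\cc',f^{\vee})$ have the same type, so $\cc\simeq\cc'$.
\end{rem}

\subsection{Recovering the Picard group} \label{secpic}

The next Theorem completes the proof of Theorem~\ref{goal}. It does not rely on Subsection~\ref{secuni}.

\begin{theo} \label{bij}
Assume that $2$ is not a zero divisor on $S$, and let $(\cc_0,\theta)$ be an $\nn$-oriented quadratic algebra of type $(\delta,\pi,\nn)$. Then $\mm\mapsto(\mm,q_{\mm})$ induces a bijection
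$$\pic(\cc_0) \overset{1:1}{\longleftrightarrow} \left\{
\begin{array}{c}
\gltw\textit{-classes of primitive }\nn\textit{-twisted binary} \\
\textit{quadratic forms of natural type }(\delta,\pi,\nn)
\end{array}
\right\}.$$
It is given by Wood's construction, and it makes the right-hand side an abelian group.
\end{theo}

\begin{proof}
Isomorphic modules have equivalent forms, so the map is well-defined by Proposition~\ref{prim}. It agrees with Wood's construction by Remark~\ref{wood}.

A primitive form of type $(\delta,\pi,\nn)$ is the form of a $\cc_0$-module by Proposition~\ref{lift}, and this module is invertible by Proposition~\ref{prim}. Hence the map is surjective.

Let $\mm$ and $\mm'$ be invertible, and let $f$ be an equivalence from $(\mm,q_{\mm})$ to $(\mm',q_{\mm'})$. Transporting the action of $\cc_0$ along $f$ gives a second $\cc_0$-module structure on $\mm'$ whose form is $q_{\mm'}$. By Proposition~\ref{lift}, the two structures coincide. Thus $f$ is $\cc_0$-linear, and the map is injective.
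\end{proof}

We end with the description by ideals. It contains \cite[Corollary~3.25]{Dallaporta}, where $R$ is a domain over which locally free modules of finite rank are free.

\begin{cor}
Let $R$ be a commutative ring in which $2$ is not a zero divisor, and let $C=R[\omega]/\langle\omega^2+r\omega+s\rangle$, oriented by $\omega\mapsto 1$. Let $[a,b,c]$ be a primitive form on $Rx\oplus Ry$ with $b^2-4ac=r^2-4s$ and $b\equiv r \pmod{2R}$. If $a$ is not a zero divisor, then $[a,b,c]$ corresponds in $\pic(C)$ to the ideal $\left\langle \omega+\frac{r-b}{2},\,a\right\rangle$.
\end{cor}

\begin{proof}
By the proof of Proposition~\ref{lift}, the element $\tau:=\omega+\frac{r-b}{2}$ acts by $A$, so that $\tau x=-bx-cy$ and $\tau y=ax$. An invertible module is faithful, hence $\tau^2+b\tau+ac=0$ in $C$. Therefore the $R$-linear map $Rx\oplus Ry\to C$ given by $x\mapsto\tau$, $y\mapsto a$ is $C$-linear. Its image is $\langle\tau,a\rangle$, and it is injective because $(1,\tau)$ is a basis of $C$ and $a$ is not a zero divisor.
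\end{proof}

\end{sloppypar}

\end{document}
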